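\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1.2in]{geometry}

\def\Aff{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Qbar{{\overline{\mathbb Q}}}

\def\Ccal{{\mathcal C}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}

\def\Gal{\mathrm{Gal}}
\def\Spec{\operatorname{Spec}}

\def\pP{(\mathrm{P})}
\def\pR{(\mathrm{R})}
\def\pPb{(\overline{\mathrm{P}})}
\def\pRb{(\overline{\mathrm{R}})}
\def\pSP{(\mathrm{SP})}
\def\pK{(\mathrm{K})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The finiteness properties of Narkiewicz]{Invariant sets, horseshoes, and the \\ finiteness properties of Narkiewicz}
\author{Claude}
\date{Autonomous unpublished manuscript}


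\begin{document}

\begin{abstract}
We study six properties of fields, going back to Narkiewicz, Liardet, and Kubota, each of which forbids infinite invariant sets for a class of polynomial or rational maps.  We determine, for every ordered pair of these properties, whether the first implies the second.  In particular, property $\pP$ does not imply property $\pR$, which answers a question recorded by Pottmeyer.  Using a non-Archimedean horseshoe, we prove that even the strongest of the polynomial properties does not imply $\pR$.  We also show, by explicit examples, that the six properties remain pairwise inequivalent for fields of algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}  Let $F$ be a field with algebraic closure $\overline F$.  A polynomial map $\Phi=(\Phi_1,\dots,\Phi_N):F^N\to F^N$ is {\em admissible} if every $\Phi_i$ has degree at least $2$, and the leading forms of the $\Phi_i$ have no common zero in $\overline F^N$ other than the origin.  If $\Phi$ is admissible and $\Psi:F^N\to F^N$ is a polynomial map with $\max_i\deg\Psi_i<\min_i\deg\Phi_i$, we call $(\Phi,\Psi)$ an {\em admissible pair}.

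This paper concerns the following six properties which $F$ may have; see Narkiewicz \cite{Nar95}, Checcoli-Widmer \cite{CW} $\S$6, and Pottmeyer \cite{Pot} $\S$4.  In the first four, $f$ is assumed to have degree at least $2$.
\begin{itemize}
	\item[$\pP$] If $f\in F[x]$, $X\subseteq F$, and $f(X)=X$, then $X$ is finite.
	\item[$\pR$] The same holds for all $f\in F(x)$.
	\item[$\pPb$] If $f\in\overline F[x]$, the elements of $X\subseteq\overline F$ have bounded degree over $F$, and $X\subseteq f(X)$, then $X$ is finite.
	\item[$\pRb$] The same holds for all $f\in\overline F(x)$.
	\item[$\pSP$] If $\Phi$ is admissible, $X\subseteq F^N$, and $\Phi(X)=X$, then $X$ is finite.
	\item[$\pK$] If $(\Phi,\Psi)$ is an admissible pair, $X\subseteq F^N$, $\Psi(X)\subseteq\Phi(X)$, and $\Psi$ is injective on $X$, then $X$ is finite.
\end{itemize}
Number fields have all six properties, and algebraically closed fields have none of them.  Our first theorem describes how the properties are related in general.

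\begin{thm}\label{MainThm}
The implications
\begin{equation}\label{Diagram}
\begin{array}{ccccccc}
 & & & & \pRb & \Longrightarrow & \pR \\
 & & & & \Downarrow & & \Downarrow \\
\pK & \Longrightarrow & \pSP & \Longrightarrow & \pPb & \Longrightarrow & \pP
\end{array}
\end{equation}
hold for every field.  Every implication between two of the six properties which does not follow from $(\ref{Diagram})$ by transitivity fails for some field of characteristic zero.
\end{thm}

Apart from $\pSP\Rightarrow\pPb$, the arrows in $(\ref{Diagram})$ are immediate from the definitions.  The second assertion reduces to the four statements
\begin{equation}\label{FourFailures}
\pK\not\Rightarrow\pR, \hskip8mm \pSP\not\Rightarrow\pK, \hskip8mm \pR\not\Rightarrow\pPb, \hskip8mm \pRb\not\Rightarrow\pSP.
\end{equation}

The subject began with Narkiewicz \cite{Nar62}, who proved in 1962 that number fields have $\pP$.  Liardet \cite{Lia} considered rational maps and points of bounded degree, Kubota \cite{Kub} considered pairs of polynomials, and Halter-Koch and Narkiewicz \cite{HN} proved that $\pSP$ and $\pK$ pass to finite extensions.  Narkiewicz \cite{Nar95} asked whether $\pP$ is equivalent to $\pSP$, to $\pPb$, or to $\pK$.  Dvornicich-Zannier \cite{DZ} constructed a field of cyclotomic numbers which has $\pP$ but has a finite extension without it; as explained in \cite{CW}, this answers all three questions in the negative.  The equivalence of $\pP$ and $\pR$ is listed as open by Pottmeyer \cite{Pot} $\S$4.1.

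Since a rational map lifts to an admissible map of the plane, one might expect $\pR$ to follow at least from $\pK$.  The next theorem shows that it does not.

\begin{thm}\label{HorseshoeThm}
Let $t$ and $x_0$ be independent indeterminates, and choose $x_1,x_2,\dots$ with $x_{n+1}^2=t+1/x_n$.  The field $\QQ(t,x_0,x_1,x_2,\dots)$ has $\pK$ but not $\pR$.
\end{thm}

The sequence $\{x_n\}$ is a backward orbit of $f(x)=1/(x^2-t)$, and at the place $t=\infty$ it lies in a horseshoe.  We use this to show that an integral element which first appears far up the tower must have a large pole at $t=\infty$.  The invariant sets of polynomial maps, on the other hand, have bounded denominators and bounded poles.

Our remaining examples are fields of algebraic numbers.

\begin{thm}\label{AlgebraicThm}
The six properties are pairwise inequivalent for subfields of $\Qbar$.  More precisely:
\begin{itemize}
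	\item[{\bf (a)}]  For $i\geq2$, set $N_i=2^{i!+1}$ and let $\theta_i$ be a root of $x^{N_i}+x-1$.  Then $\QQ(\theta_2,\theta_3,\dots)$ has $\pSP$ but not $\pK$.
	\item[{\bf (b)}]  The cyclotomic $\ZZ_5$-extension of $\QQ$ has $\pR$ but not $\pPb$.
	\item[{\bf (c)}]  Let $E$ be the elliptic curve $y^2=x^3+x$.  The field generated over $\QQ(\sqrt{-1})$ by $E[(2+\sqrt{-1})^\infty]$ has $\pPb$ but not $\pR$.
	\item[{\bf (d)}]  Let $J$ be the Jacobian of $y^2=x^5+1$, and let $\zeta$ be a primitive fifth root of unity.  The field generated over $\QQ(\zeta)$ by $J[(2+\zeta^4)^\infty]$ has $\pRb$ but not $\pSP$.
\end{itemize}
\end{thm}

Theorem~\ref{HorseshoeThm} and parts {\bf (a)}, {\bf (b)}, and {\bf (d)} of Theorem~\ref{AlgebraicThm} give $(\ref{FourFailures})$.  Part {\bf (c)} separates $\pP$ from $\pR$ inside $\Qbar$, and part {\bf (b)} shows that $\pR$ does not pass to finite extensions.

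The proofs of {\bf (b)}, {\bf (c)}, and {\bf (d)} build on recent work on abelian points in dynamics, due to Ferraguti-Pagano \cite{FP} and Ji-Song-Xie \cite{JSX}.  In particular, Ferraguti-Pagano play Frobenius congruences against equidistribution to show that a non-exceptional rational map has only finitely many abelian points of small canonical height.  Their theorem would suffice for {\bf (b)}, and for property $\pP$ in {\bf (c)}.  We need a version for points of bounded degree over an abelian extension, and we obtain it by the same strategy in $\S$~\ref{SmallSect}.  The field in {\bf (b)} is a variant of the example of Dvornicich-Zannier.

The field in Theorem~\ref{HorseshoeThm} has transcendence degree $2$, and we use the transcendence of $x_0$ to identify its rings of integers.  We do not know whether a subfield of $\Qbar$ with $\pK$ or $\pSP$ must have $\pR$ or $\pRb$.  Every other implication is decided for subfields of $\Qbar$ by $(\ref{Diagram})$ and Theorem~\ref{AlgebraicThm}.

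\subsection{Plan of the paper}  In $\S$~\ref{ChainSection} we reduce the study of invariant sets to that of chains, and we bound chains with respect to an absolute value.  In $\S$~\ref{ConeSection} we prove that $\pSP$ implies $\pPb$.  Theorem~\ref{HorseshoeThm} is proved in $\S$~\ref{HorseshoeSection}, and Theorem~\ref{AlgebraicThm} {\bf (a)} in $\S$~\ref{TrinomialSection}.  In $\S$~\ref{AbelianSection} we treat the three abelian examples.

\section{Chains and absolute values}\label{ChainSection}

Let $\Phi$ and $\Psi$ be self-maps of a set.  A {\em chain} for $(\Phi,\Psi)$ is a sequence $P_0,P_1,\dots$ with $\Phi(P_{m+1})=\Psi(P_m)$ for all $m\geq0$.  When $\Psi$ is the identity, a chain is a backward orbit of $\Phi$, and the terms of a periodic chain are periodic points.

\begin{lem}\label{Dichotomy}
Suppose that $\Psi(X)\subseteq\Phi(X)$ and that $\Psi$ is injective on $X$.  Then either $X$ contains a chain with distinct terms, or $X$ is a union of periodic chains.
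\end{lem}
\begin{proof}
Choose $s:X\to X$ with $\Phi\circ s=\Psi$ on $X$.  Then $s$ is injective, so each forward orbit of $s$ is periodic or has distinct terms.
\end{proof}

Conversely, if $\Phi$ has infinitely many periodic points, or a backward orbit with distinct terms, then these points and their forward images form an infinite set $X$ with $\Phi(X)=X$.

Now let $(\Phi,\Psi)$ be an admissible pair over $F$, let $d_i=\deg\Phi_i$, and let $\Phi_i^*$ be the leading form of $\Phi_i$.  By the Nullstellensatz there are an integer $M$ and forms $G_{ij}$ over $F$, of degree $M-d_i$, such that
\begin{equation}\label{Null}
z_j^M=\sum_{i}G_{ij}(z)\Phi_i^*(z) \hskip1cm (1\leq j\leq N).
\end{equation}
Let $\Ccal\subseteq F$ be the finite set of coefficients of $\Phi$, $\Psi$, and the $G_{ij}$.  Given an absolute value $|\cdot|$ on an extension of $F$, we write $\|z\|=\max_j|z_j|$.

\begin{lem}\label{BoundLemma}
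There is a constant $B\geq1$, which depends on $|\cdot|$ only through its values on $\Ccal$, such that every chain satisfies $\|P_m\|\leq\max(B,\|P_0\|)$, and every periodic chain satisfies $\|P_m\|\leq B$.  If $|\cdot|$ is non-Archimedean and $|c|\leq1$ for all $c\in\Ccal$, then we may take $B=1$.
\end{lem}
\begin{proof}
Let $d=\min d_i$.  By $(\ref{Null})$ there is $c_1>0$ such that each $z$ satisfies $|\Phi_i^*(z)|\geq c_1\|z\|^{d_i}$ for some $i$.  Hence $\|\Phi(z)\|\geq c_2\|z\|^d$ whenever $\|z\|>B_0$, for suitable $c_2>0$ and $B_0$.  We also have $\|\Psi(z)\|\leq c_3\max(1,\|z\|)^{d-1}$.  So there exists $B$ such that $\|P_{m+1}\|>B$ implies $\|P_{m+1}\|<\|P_m\|$, and both bounds follow.  In the last case all of these constants may be taken to be $1$, by the strong triangle inequality.
\end{proof}

The next lemma is classical (compare \cite{HN}), and we include the short proof.

\begin{lem}\label{FinGen}
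Number fields, and the fields $\QQ(t_1,\dots,t_r)$ of rational functions, have $\pK$.
\end{lem}
\begin{proof}
By Lemma~\ref{Dichotomy} we may assume that $X$ is a single chain, in which case we add the coordinates of $P_0$ to $\Ccal$, or else a union of periodic chains.  Over a number field, Lemma~\ref{BoundLemma} shows that $X$ has bounded height, so it is finite by Northcott's theorem.

Over $\QQ(t_1,\dots,t_r)$, apply Lemma~\ref{BoundLemma} to the absolute values given by the total degree and by the irreducible polynomials.  It shows that the coordinates of the points of $X$ lie in a finite-dimensional $\QQ$-vector space $W$.  Choose finitely many points of $\QQ^r$ at which all elements of $\Ccal\cup W$ are defined, and such that an element of $W$ is determined by its values at these points.  At each of them the identity $(\ref{Null})$ specializes, and chains specialize to chains over $\QQ$.  Thus the specialization of $X$ has bounded height and is finite.  It follows that $X$ is finite.
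\end{proof}

\section{Endomorphisms of cones}\label{ConeSection}

\subsection{Extension to affine space}  By a {\em cone} over $F$ we mean $V=\Spec R$, where $R=\bigoplus_{n\geq0}R_n$ is a finitely generated graded $F$-algebra with $R_0=F$.  We say that $\varphi:V\to V$ is {\em homogeneous of degree $d$} if $\varphi^*R_n\subseteq R_{dn}$ for all $n$, and the vertex is the only geometric point mapping to the vertex.  The proof of the following lemma is the extension argument of Fakhruddin \cite{Fak}.

\begin{lem}\label{ConeLemma}
Let $F$ be an infinite field with $\pSP$, let $V$ be a cone over $F$, and let $\varphi:V\to V$ be homogeneous of degree $d\geq2$.  Then $\varphi$ has only finitely many periodic points in $V(F)$.
\end{lem}
\begin{proof}
For a suitable $m$, the algebra $\bigoplus_nR_{mn}$ is generated by a basis $z_1,\dots,z_N$ of $R_m$, and the image $V'$ of the finite morphism $j=(z_1,\dots,z_N):V\to\Aff^N$ is the zero set of a family of quadratic forms.  Let $I_d$ be the space of forms of degree $d$ in the kernel of $j^*$.  As $d\geq2$, the zero set of $I_d$ is $V'$.

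Write $\varphi^*z_i=\Phi_i(z_1,\dots,z_N)$ with forms $\Phi_i$ of degree $d$.  Then $j\circ\varphi=\Phi\circ j$, and the $\Phi_i$ have no common zero on $V'\setminus\{0\}$.  Both facts persist when we add an element of $I_d^N$ to $\Phi$.  For a point of $\PP^{N-1}$ outside the projectivization of $V'$, the vanishing of all $\Phi_i$ is a condition of codimension $N$ on this element.  Since $\dim\PP^{N-1}<N$ and $F$ is infinite, some choice over $F$ makes $\Phi$ admissible.  The map $j$ has finite fibers and sends periodic points of $\varphi$ to periodic points of $\Phi$, of which $F^N$ contains only finitely many.
\end{proof}

\subsection{Points of bounded degree}  We apply the lemma to symmetric products, which turn points of bounded degree into rational points as in \cite{GHK}.

\begin{prop}\label{SPimpliesPbar}
Every field with $\pSP$ has $\pPb$.
\end{prop}
\begin{proof}
Finite fields have $\pPb$, so let $F$ be an infinite field with $\pSP$.  By \cite{HN} Thm.~1, every finite extension of $F$ has $\pSP$.  Suppose that $X\subseteq f(X)$ is an infinite set of elements of bounded degree over $F$, where $f$ is a polynomial of degree $d\geq2$.  After a finite extension we may assume $f\in F[x]$.

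If $X$ contains a backward orbit $\{\alpha_m\}$ with distinct terms, then the fields $F(\alpha_m)$ increase and have bounded degree.  Their union is a finite extension of $F$ without $\pP$, a contradiction.

By Lemma~\ref{Dichotomy}, $f$ therefore has infinitely many periodic points of some fixed degree $D$ over $F$.  Let $R=F[w,s_1,\dots,s_D]$, where the $s_i$ are the elementary symmetric functions in $z_1,\dots,z_D$.  The substitution $w\mapsto w^d$, $z_i\mapsto w^df(z_i/w)$ defines a homogeneous endomorphism of $\Spec R$ of degree $d$.  On the locus $w=1$, it acts on monic polynomials by $\prod(T-z_i)\mapsto\prod(T-f(z_i))$.  The minimal polynomials of our periodic points are periodic under this map, contrary to Lemma~\ref{ConeLemma}.
\end{proof}

\section{A non-Archimedean horseshoe: $\pK$ without $\pR$}\label{HorseshoeSection}

\subsection{Overview}  In this section we prove Theorem~\ref{HorseshoeThm}.  Set $f(x)=1/(x^2-t)$, so that $f(x_{n+1})=x_n$, and set
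$$
F_n=\QQ(t,x_n), \hskip1cm F=\bigcup_{n\geq0}F_n.
$$
The points $x_n$ and the forward images of $x_0$ form an infinite set $X\subseteq F$ with $f(X)=X$.  Thus $F$ does not have $\pR$, and it remains to prove $\pK$.

For an absolute value which is trivial on $\QQ$ and has $|t|>1$, the two inverse branches $\pm\sqrt{t+1/x}$ of $f$ map the circle $|x|=|t|^{1/2}$ into disjoint discs about $\pm\sqrt t$ in that circle.  This is the horseshoe.  What we need from it is that the homogeneous coordinates of $x_n$ are large, and that their size does not depend on the choice of branches.

\subsection{Homogeneous coordinates}  Let $Y_0$ be a new indeterminate, and define $X_n=x_nY_n$ and $Y_{n+1}=\sqrt{X_n}$ for $n\geq0$.  Then
\begin{equation}\label{Homog}
X_{n+1}^2=tX_n+Y_n, \hskip1cm Y_{n+1}^2=X_n.
\end{equation}
Set $k=\QQ(X_0,Y_0)$ and $E_n=\QQ(t,X_n,Y_n)$.  Thus $k(t)=E_0\subseteq E_1\subseteq\dots$ is a tower of finite extensions, $t,X_n,Y_n$ are algebraically independent, and $F_n\subseteq E_n$.  By a {\em monomial} we mean a finite product
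$$
\mu=\prod_{i\geq1}X_i^{a_i}Y_i^{b_i} \hskip1cm a_i,b_i\in\{0,1\}.
$$
Its {\em level} is the largest $i$ with $a_i+b_i\neq0$, and $\mu=1$ has level $0$.

\begin{lem}\label{BasisLemma}
The monomials of level at most $n$ form a $k[t]$-basis for the integral closure of $k[t]$ in $E_n$.  If a monomial of level $r$ occurs in the expansion of an element of $k(t)F_n$, then $a_i+b_i\geq1$ for all $1\leq i\leq r$.
\end{lem}
\begin{proof}
By $(\ref{Homog})$ we have $\QQ[t,X_n,Y_n]=\QQ[t,X_{n+1}^2,Y_{n+1}^2]$.  By induction, $\QQ[t,X_n,Y_n]$ is free over $\QQ[t,X_0,Y_0]$ on the monomials of level at most $n$.  It is a polynomial ring, so it is integrally closed, and it remains so after we invert the nonzero elements of $\QQ[X_0,Y_0]$.  This proves the first statement.

Let $\omega$ be a primitive $2^n$-th root of unity, and consider the automorphism of $\CC(t,X_n,Y_n)$ over $\CC(t)$ which multiplies $X_n$ and $Y_n$ by $\omega$.  It multiplies $X_i$ and $Y_i$ by $\omega^{2^{n-i}}$, so it fixes $k(t)F_n$.  The monomials are eigenvectors, and they remain linearly independent over $\CC(t,X_0,Y_0)$.  Hence a monomial which occurs in an element of $k(t)F_n$ is fixed, which means that
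$$
\sum_{i=1}^{r}(a_i+b_i)2^{-i}\in\ZZ.
$$
Suppose $r\geq1$.  Since $a_r+b_r$ is nonzero and must be even, it equals $2$.  If $r\geq2$, then $a_{r-1}+b_{r-1}+1$ must be even, so $a_{r-1}+b_{r-1}=1$.  Continuing in this way, we find $a_i+b_i=1$ for all $1\leq i<r$.
\end{proof}

\subsection{The place at infinity}  Fix an absolute value $|\cdot|$ on $k(t)$ which is trivial on $k$ and has $|t|>1$.  For $y$ algebraic over $k(t)$, let $H(y)$ be the maximum of $|y|$ over all extensions of $|\cdot|$.  It follows from $(\ref{Homog})$ by induction that every extension satisfies
\begin{equation}\label{Sizes}
|X_n|=|t|^{1-2^{-n}}, \hskip1cm |Y_n|=|t|^{\frac12-2^{-n}} \hskip1cm (n\geq1).
\end{equation}
In particular, the absolute value of a monomial does not depend on the extension.

\begin{prop}\label{HouseProp}
For each $B>0$ there exists $r$ such that $E_r$ contains every $y\in k(t)F$ which is integral over $k[t]$ and has $H(y)\leq B$.
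\end{prop}
\begin{proof}
We first show that, for coefficients $c_\mu\in k(t)$,
\begin{equation}\label{Orthogonal}
H\Big(\sum_\mu c_\mu\mu\Big)=\max_\mu|c_\mu||\mu|.
\end{equation}
Let $n\geq1$, and write an element of $E_n$ as $y=\sum_{a,b\in\{0,1\}}y_{ab}X_n^aY_n^b$ with $y_{ab}\in E_{n-1}$.  The four automorphisms $(X_n,Y_n)\mapsto(\pm X_n,\pm Y_n)$ of $E_n/E_{n-1}$ preserve $H$, and each term of the sum is a combination of the four images of $y$ with coefficients $\pm\frac14$.  Therefore $H(y)=\max H(y_{ab}X_n^aY_n^b)$.  By $(\ref{Sizes})$ this equals $\max H(y_{ab})|X_n^aY_n^b|$, and $(\ref{Orthogonal})$ follows by induction on $n$.

Now let $y$ be as in the statement.  By Lemma~\ref{BasisLemma}, $y=\sum c_\mu\mu$ with $c_\mu\in k[t]$.  If $c_\mu\neq0$, then $|c_\mu|\geq1$, and so $|\mu|\leq B$ by $(\ref{Orthogonal})$.  On the other hand, if this $\mu$ has level $\ell$, then it contains $X_i$ or $Y_i$ for every $i\leq\ell$.  By $(\ref{Sizes})$, all factors of $\mu$ have absolute value at least $1$, and at least $|t|^{1/4}$ when $i\geq2$.  Hence $|t|^{(\ell-1)/4}\leq B$, which bounds $\ell$.
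\end{proof}

\begin{proof}[Proof of Theorem~\ref{HorseshoeThm}]
Suppose that $\pK$ fails for $F$, with admissible pair $(\Phi,\Psi)$ and infinite set $X\subseteq F^N$.  By Lemma~\ref{Dichotomy} we may assume that $X$ is a union of periodic chains, or a single chain $\{P_m\}$; in the latter case we add the coordinates of $P_0$ to $\Ccal$.  The finite set $\Ccal$ lies in some $F_j$.  As $t$ and $x_j$ are independent indeterminates, we may renumber the $x_n$, before introducing homogeneous coordinates, so that $\Ccal\subseteq F_0\subseteq k(t)$.

Apply Lemma~\ref{BoundLemma} to all extensions of the places of $k(t)/k$.  The coordinates of the points of $X$ are uniformly bounded above each place, and they are bounded by $1$ above all but finitely many places.  So there exist a nonzero $s\in k[t]$ and a constant $B$ such that, for every such coordinate $y$, the element $sy$ is integral over $k[t]$ and $H(sy)\leq B$.  Proposition~\ref{HouseProp} gives $X\subseteq E_r^N$ for some $r$.  Since $E_r$ is a field of rational functions over $\QQ$, this contradicts Lemma~\ref{FinGen}.
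\end{proof}

\section{Trinomials: $\pSP$ without $\pK$}\label{TrinomialSection}

In this section we prove Theorem~\ref{AlgebraicThm} {\bf (a)}.  Set $k_j=\QQ(\theta_2,\dots,\theta_j)$ and $F=\bigcup_jk_j$.

The polynomial $x^n-x-1$ is irreducible over $\QQ$ with Galois group $S_n$, by Selmer \cite{Sel} and Osada \cite{Osa}.  Replacing $x$ with $-x$, we see that the same is true of $x^{N_i}+x-1$.  Let $G\subseteq\prod_iS_{N_i}$ be the Galois group of the normal closure of $F$.  Its closed commutator subgroup surjects onto each alternating group $A_{N_i}$.  These groups are simple and pairwise non-isomorphic, so
\begin{equation}\label{Alternating}
G\supseteq\prod_{i\geq2}A_{N_i}.
\end{equation}
In particular, any choice of one root of each polynomial $x^{N_i}+x-1$ defines an embedding of $F$.

\begin{lem}\label{EmbeddingLemma}
For every prime $p\equiv19\pmod{20}$, the field $F$ embeds in a finite extension of $\QQ_p$.
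\end{lem}
\begin{proof}
Since $5$ is a square modulo $p$, there exists $u\in\FF_p$ with $u^2+u-1=0$.  The integer $p(p-1)/2$ is odd, so it divides $2^{i!}-1$ for all large $i$.  For such $i$ we have $u^{N_i}=u^2$ and $N_i\equiv2\pmod p$.  Thus $x^{N_i}+x-1$ vanishes at $u$, and its derivative there is $2u+1$, whose square is $5\neq0$.  By Hensel's lemma it has a root in $\QQ_p$.  The finitely many remaining polynomials have roots in a finite extension of $\QQ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AlgebraicThm} {\bf (a)}]
We first prove $\pSP$.  Let $\Phi:F^N\to F^N$ be admissible, and define $\Ccal$ using the identity map for $\Psi$.  By Lemma~\ref{Dichotomy}, we must show that $\Phi$ has finitely many periodic points in $F^N$, and that every backward orbit in $F^N$ is finite.

Choose $p\equiv19\pmod{20}$ such that the elements of $\Ccal$ are integral at all primes above $p$, and embed $F$ in a finite extension of $\QQ_p$ with ring of integers $\Ocal$.  By Lemma~\ref{BoundLemma} the periodic points lie in $\Ocal^N$.  By a theorem of Pezda \cite{Pez}, the cycles in $\Ocal^N$ of polynomial maps over $\Ocal$ have length bounded in terms of $\Ocal$ and $N$.  For each $n$, the complex solutions of $\Phi^n(P)=P$ form an algebraic set which is bounded by Lemma~\ref{BoundLemma}, and hence finite.  So there are finitely many periodic points.

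Next let $\{P_m\}$ be a backward orbit in $F^N$.  By B\'ezout's theorem each fiber of $\Phi$ has at most $\delta=\prod_i\deg\Phi_i$ points.  Choose $j$ with $N_j>\delta$ such that $\Phi$ and $P_0$ are defined over $k_j$, and let $G'=\prod_{i>j}A_{N_i}$.  The group $A_{N_i}$ has no proper subgroup of index less than $N_i$, so every continuous action of $G'$ on at most $\delta$ points is trivial.  By induction, $G'$ fixes every $P_m$.  As $G'$ is transitive on the $k_j$-embeddings of $F$, all $P_m$ lie in $k_j^N$.  The orbit is therefore finite by Lemma~\ref{FinGen}.

To see that $\pK$ fails, consider the admissible pair in one variable given by $\Psi(x)=x(1-x)$ and $\Phi(x)=\Psi(x^2)$, and the infinite set
$$
X=\{\theta_i^{2^j}\mid i\geq2,\ 0\leq j\leq i!\}.
$$
We have $\Psi(\theta_i^{2^j})=\Phi(\theta_i^{2^{j-1}})$ for $j\geq1$, and
$$
\Psi(\theta_i)=\Psi(1-\theta_i)=\Psi(\theta_i^{N_i})=\Phi(\theta_i^{N_i/2}).
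$$
Thus $\Psi(X)\subseteq\Phi(X)$.  If $\Psi$ were not injective on $X$, then two elements of $X$ would have sum $1$.  Since $\theta_i=1-\theta_i^{N_i}$, each $\theta_i^{2^j}$ generates $\QQ(\theta_i)$, so the two elements would have the same index $i$.  Their sum would then give an equation for $\theta_i$ of degree less than $N_i$, which is impossible.
\end{proof}

\section{Abelian extensions}\label{AbelianSection}

\subsection{Assumptions and definitions}  A rational function $g\in\Qbar(x)$ of degree at least $2$ is {\em exceptional} if there are a group $\GG$, equal to $\GG_m$ or an elliptic curve, an endomorphism $\varphi$ of $\GG$, and a nonconstant morphism $\Theta:\GG\to\PP^1$ with
\begin{equation}\label{Exceptional}
\Theta\circ\varphi=g\circ\Theta.
\end{equation}
These are the conjugates of power maps and of Chebyshev polynomials up to sign, together with the Latt\`es maps; see Milnor \cite{Mil}.  A map is exceptional if one of its iterates is, and for an exceptional polynomial we have $\GG=\GG_m$.  The image of $\Theta$ omits at most two points, and $\Theta(P)$ is preperiodic if and only if $P$ is torsion.

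Throughout $\S$~\ref{AbelianSection}, $k$ is a number field and $L/k$ is an abelian extension which is unramified outside a finite set of primes.  These assumptions are preserved when $k$ is replaced by a finite extension $k'$ and $L$ by $Lk'$.  We write $G_k=\Gal(\Qbar/k)$, and $\hat h_g$ denotes the canonical height of $g$.  We use the following published results.
\begin{itemize}
	\item[{\bf (i)}] (Yuan \cite{Yuan}.)  Let $g\in k(x)$ have good reduction at a finite place $v$, and let $r\in\{1,2\}$.  Consider a sequence in $(\PP^1)^r(\Qbar)$ whose coordinates have canonical height tending to $0$, and which has only finitely many terms in each proper subvariety.  Then its $G_k$-orbits equidistribute, in the Berkovich analytification over $\CC_v$, to the Dirac measure at the Gauss point.
	\item[{\bf (ii)}] (Ghioca-Nguyen-Ye \cite{GNY} Thm.~1.1.)  Let $g$ be non-exceptional, and let $C\subseteq\PP^1\times\PP^1$ be an irreducible curve over $\Qbar$ which dominates both factors.  If $C$ contains a sequence of distinct points whose coordinates have canonical height tending to $0$, then $C$ is preperiodic under $(g,g)$.
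	\item[{\bf (iii)}] (Amoroso-Zannier \cite{AZ}, Baker-Silverman \cite{BS}.)  If $\GG$ is $\GG_m$ or an elliptic curve over $k$, then the canonical height has a positive lower bound on the non-torsion points of $\GG(k^{\mathrm{ab}})$.
\end{itemize}

\subsection{Small points of bounded degree over $L$}\label{SmallSect}  Fix a prime $\ell>5$, and say that a cover of curves in characteristic zero is {\em $\ell$-tame} if its monodromy group has order prime to $\ell$.  A composition is $\ell$-tame if and only if both factors are, and a component of a base change of an $\ell$-tame cover is $\ell$-tame.  The local degrees of an $\ell$-tame cover are prime to $\ell$.  The proof of the following lemma uses the approach to semiconjugacies developed by Pakovich \cite{Pak}.

\begin{lem}\label{TameLemma}
Let $A\in\CC(x)$ be non-exceptional, $\ell$-tame, and of degree at least $2$.  Let $Z$ be a smooth projective curve, and let $\pi:Z\to\PP^1$ and $B:Z\to Z$ be nonconstant morphisms with $\pi\circ B=A\circ\pi$.  Then $\pi$ and $B$ are $\ell$-tame.
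\end{lem}
\begin{proof}
Since $\deg B=\deg A\geq2$, the genus of $Z$ is at most $1$, and it is not $1$ because $A$ is non-exceptional.  So $Z=\PP^1$, with coordinate $z$.  We use induction on $\deg\pi$, the case $\deg\pi=1$ being clear.

Suppose that $\CC(\pi,B)\neq\CC(z)$.  By L\"uroth's theorem, $\pi=\pi'\circ U$ and $B=V\circ U$ with $\deg U\geq2$, and then $\pi'\circ(U\circ V)=A\circ\pi'$.  By induction $\pi'$ and $U\circ V$ are $\ell$-tame.  Hence so are $U$, $V$, $\pi$, and $B$.

Now suppose that $\CC(\pi,B)=\CC(z)$.  Then $B$ is a base change of $A$, so it is $\ell$-tame.  Let $M$ and $M_0$ be the normal closures of $\CC(z)/\CC(\pi)$ and $\CC(B)/\CC(\pi\circ B)$.  The minimal polynomial of $B$ over $\CC(\pi\circ B)$ has degree $\deg\pi$, so it remains irreducible over $\CC(\pi)$, and therefore $M=M_0\CC(\pi)$.  The substitution $z\mapsto B$ extends to an isomorphism $M\to M_0\subseteq M$.  Geometrically, the Galois closure $\tilde\pi:\tilde Z\to\PP^1$ of $\pi$ carries a self-map $\tilde B$ which is a base change of $A$ and satisfies
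\begin{equation}\label{Lifted}
\tilde\pi\circ\tilde B=A\circ\tilde\pi.
\end{equation}
As before, $\tilde Z=\PP^1$.  If $\pi$ is not $\ell$-tame, then its monodromy group is a finite subgroup of $\mathrm{PGL}_2(\CC)$ of order divisible by $\ell>5$, so it is cyclic or dihedral.  The set $\Sigma$ of points at which the local degree of $\tilde\pi$ is divisible by $\ell$ then has exactly two elements.  Since $A$ and $\tilde B$ are $\ell$-tame, $(\ref{Lifted})$ gives $\tilde B^{-1}(\Sigma)=\Sigma$.  Thus $\tilde B$ is conjugate to a power map and $A$ is exceptional, a contradiction.
\end{proof}

The case $D=1$ of the next proposition is due to Ferraguti-Pagano \cite{FP}.

\begin{prop}\label{SmallProp}
Let $g\in k(x)$ have degree at least $2$, and let $D\geq1$.  Suppose there are distinct $\alpha_n\in\Qbar$ with $[L(\alpha_n):L]\leq D$ and $\hat h_g(\alpha_n)\to0$.  Then $g$ is exceptional.
\end{prop}
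\begin{proof}
Assume that $g$ is non-exceptional.  Choose a finite place $v$ of $k$, of residue characteristic $\ell>\max(5,\deg g)$, which is unramified in $L$ and at which $g$ has good reduction.  Let $\FF_q$ be its residue field and $\varpi$ a uniformizer.  Fix an embedding $\Qbar\subseteq\CC_v$ and a corresponding Frobenius element $\sigma\in G_k$.  The function
$$
\delta(x,y)=\frac{|y-x^q|}{\max(1,|x|)^q\max(1,|y|)}
$$
extends to a continuous function on the analytification of $\PP^1\times\PP^1$, with values in $[0,1]$, and it equals $1$ at the Gauss point.  If $\gamma\in\Qbar$ has degree at most $D$ over $L$, then $\delta(\gamma,\sigma\gamma)<1$, and $L(\gamma,\sigma\gamma)$ has ramification index at most $D^2$ over $v$.  Hence
\begin{equation}\label{Congruence}
\delta(\gamma,\sigma\gamma)\leq\rho:=|\varpi|^{1/D^2}<1.
\end{equation}

For $\tau\in G_k$, the element $\tau^{-1}\sigma\tau$ agrees with $\sigma$ on $L$, so $\tau^{-1}\sigma\tau(\alpha_n)$ takes at most $D$ values.  Let $\beta_n$ be a value which is taken on a set of $\tau$ of Haar measure at least $1/D$.  For these $\tau$ we have $\tau\beta_n=\sigma\tau\alpha_n$.  By $(\ref{Congruence})$, a proportion at least $1/D$ of the conjugates of $(\alpha_n,\beta_n)$ lies in the closed set $\{\delta\leq\rho\}$.  Since $\hat h_g(\beta_n)=\hat h_g(\alpha_n)$, it follows from {\bf (i)} that infinitely many of these pairs lie on an irreducible curve $C$, and we discard the others.

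As $\beta_n$ is conjugate to $\alpha_n$, the curve $C$ dominates both factors, and so it is preperiodic by {\bf (ii)}.  The relation $\tau\beta_n=\sigma\tau\alpha_n$ and the degree bound are preserved when we apply $g$ to both coordinates.  After doing so repeatedly and passing to a subsequence, we may assume that $C$ is invariant under $(A,A)$ for some iterate $A$ of $g$.  The same is then true of each of the finitely many $G_k$-conjugates of $C$.

Let $\nu$ be a weak cluster point of the uniform probability measures on the $G_k$-orbits of $(\alpha_n,\beta_n)$.  It is supported on the conjugates of $C$, and it gives mass at least $1/D$ to $\{\delta\leq\rho\}$.  By {\bf (i)}, its first projection is the Dirac measure at the Gauss point.  So some conjugate $C'$ has a Berkovich point which lies above the Gauss point and satisfies $\delta<1$.  This point is a valuation on $\CC_v(C')$ for which the residue $\bar x$ is transcendental over $\overline\FF_q$ and $\bar y=\bar x^q$.  Its restriction to $\CC_v(y)$ has residue field $\overline\FF_q(\bar x^q)$, so the residue degree of $\CC_v(C')/\CC_v(y)$ is divisible by $q$.  Residue degrees divide the degree of the normal closure, and hence $y:C'\to\PP^1$ is not $\ell$-tame.

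But $A$ is $\ell$-tame because $\ell>\deg g$.  This contradicts Lemma~\ref{TameLemma}, applied to the map induced by $(A,A)$ on the normalization of $C'$.
\end{proof}

\begin{cor}\label{TorsionCor}
Let $g\in\Qbar(x)$ have degree at least $2$, and let $X\subseteq g(X)$ be an infinite set of algebraic numbers of bounded degree over $L$.  Then $g$ is exceptional and, in the notation of $(\ref{Exceptional})$, $X$ contains $\Theta(P)$ for infinitely many torsion points $P\in\GG(\Qbar)$.  These points have bounded degree over $L$.
\end{cor}
\begin{proof}
We enlarge $k$ as needed, so that $g$, and later $\GG$, $\Theta$, and $\varphi$, are defined over $k$.  By Lemma~\ref{Dichotomy}, $X$ consists of periodic points or contains a backward orbit $\{\alpha_m\}$ with distinct terms.  In either case $g$ is exceptional by Proposition~\ref{SmallProp}.  The last assertion holds because $\Theta$ has finite degree.

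It remains to exclude a backward orbit for which $\alpha_0$ is not preperiodic.  In that case the sets $\Theta^{-1}(\alpha_m)$ are finite and nonempty, and they form an inverse system under $\varphi$.  So there are non-torsion points $P_m$ with $\Theta(P_m)=\alpha_m$ and $\varphi(P_{m+1})=P_m$.  The fields $L(P_m)$ increase and have bounded degree over $L$, so they all lie in $Lk'$ for some number field $k'\supseteq k$.  Since the canonical height of $P_m$ tends to $0$, this contradicts {\bf (iii)} over $k'$.
\end{proof}

\subsection{Torsion points of bounded degree over $L$}  We now assume that $L$ is the fixed field of the kernel of a character $\chi:G_k\to\ZZ_p^\times$ with infinite image.  Let $S(\chi)$ be the set of places of $\Qbar$ above $p$ whose inertia groups have infinite image under $\chi$.  This set does not change when $k$ is enlarged.

\begin{lem}\label{TorsionLemma}
Suppose that $\GG$ has an infinite set $T$ of torsion points of bounded degree over $L$.
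\begin{itemize}
	\item[{\bf (a)}]  If $\GG=\GG_m$, then $S(\chi)$ consists of all places above $p$, and the orders of the points of $T$ are divisible by arbitrarily large powers of $p$.
	\item[{\bf (b)}]  If $\GG$ is an elliptic curve, then there is an imaginary quadratic field in which $p$ splits, such that $S(\chi)$ consists of the places above one of its two primes over $p$.
\end{itemize}
\end{lem}
\begin{proof}
Enlarge $k$ so that $\GG$ and its endomorphisms are defined over $k$, and let $\Gamma=\ker\chi$.  Suppose first that $\GG$ is an elliptic curve without complex multiplication.  By Serre's theorem \cite{Ser}, $G_k$ has open image in $\mathrm{GL}_2(\hat\ZZ)$.  Since $\Gamma$ contains all commutators, its image contains an open subgroup of $\mathrm{SL}_2(\hat\ZZ)$.  Then only finitely many torsion points have $\Gamma$-orbits of any given size, a contradiction.

In the remaining cases we may assume, after an isogeny, that the ring $\Ocal=\mathrm{End}(\GG)$ is $\ZZ$ or a maximal imaginary quadratic order.  The group $G_k$ acts on the torsion through a character $\psi=(\psi_{\mathfrak r}):G_k\to\prod_{\mathfrak r}\Ocal_{\mathfrak r}^\times$ with open image.  The group $Q=\psi(G_k)/\psi(\Gamma)$ is a quotient of $\chi(G_k)$, so it is virtually pro-$p$ and its torsion subgroup is finite.  For $\mathfrak r\nmid p$, a continuous homomorphism from an open subgroup of $\Ocal_{\mathfrak r}^\times$ to $Q$ has finite image.  It follows that $\psi(\Gamma)$ contains an open subgroup of $\prod_{\mathfrak r\nmid p}\Ocal_{\mathfrak r}^\times$.  The orders of the points of $T$ therefore have bounded prime-to-$p$ part.

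Consequently, for some prime $\mathfrak P\mid p$ of $\Ocal$, the $\mathfrak P$-primary components of the points of $T$ have unbounded order.  Their $\Gamma$-orbits have bounded size, so $\psi_{\mathfrak P}(\Gamma)$ is finite.  As $\psi_{\mathfrak P}(G_k)$ is open and $G_k/\Gamma$ is virtually $\ZZ_p$, we conclude that $\Ocal_{\mathfrak P}=\ZZ_p$ and that $\ker\psi_{\mathfrak P}$ is commensurable with $\Gamma$.  Thus $S(\chi)=S(\psi_{\mathfrak P})$.  This is the set of places above $\mathfrak P$, where $\Ocal$ is embedded in $\Qbar$ by its action on the tangent space of $\GG$.
\end{proof}

\subsection{The three examples}  Each of the fields in Theorem~\ref{AlgebraicThm} {\bf (b)}, {\bf (c)}, and {\bf (d)} is cut out by a character $\chi$ as above, and in each proof we denote the field by $L$.

\begin{proof}[Proof of Theorem~\ref{AlgebraicThm} {\bf (b)}]
Here $k=\QQ$, $p=5$, and $\chi$ is the fourth power of the cyclotomic character.  The roots of unity of $5$-power order have degree at most $4$ over $L$, and they are permuted by $x\mapsto x^2$.  So $L$ does not have $\pPb$.

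Suppose that $\pR$ fails.  By Corollary~\ref{TorsionCor} we obtain $\Theta:\GG\to\PP^1$ with $\Theta(P)\in L$ for infinitely many torsion points $P$.  Since $S(\chi)$ consists of all places above $5$, Lemma~\ref{TorsionLemma} shows that $\GG=\GG_m$, and that the orders of these points are divisible by arbitrarily large powers of $5$.

We finish with the type of argument used in \cite{DZ}.  Choose $\sigma\in\Gal(\Qbar/L)$ whose $5$-adic cyclotomic character is a square root $\iota\in\ZZ_5$ of $-1$.  The torsion points $(P,\sigma P)$ lie on the curve $\Theta(x)=\Theta^\sigma(y)$.  By the theorem of Ihara, Serre, and Tate \cite{Lang}, an irreducible curve in $\GG_m^2$ with infinitely many torsion points is a torsion translate of a subgroup.  Hence infinitely many of our points satisfy $P^a(\sigma P)^b=1$, for some fixed nonzero $(a,b)\in\ZZ^2$.  This forces $a+b\iota=0$ in $\ZZ_5$, which is impossible.
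\end{proof}

\begin{proof}[Proof of Theorem~\ref{AlgebraicThm} {\bf (c)}]
Here $k=\QQ(\sqrt{-1})$, $p=5$, and $\chi$ gives the action of $G_k$ on $E[\mathfrak p^\infty]$, where $\mathfrak p=(2+\sqrt{-1})$.  The $x$-coordinates of the nonzero points of $E[\mathfrak p^\infty]$ form an infinite subset of $L$, which is mapped onto itself by the duplication map $(x^2-1)^2/(4x^3+4x)$.  So $L$ does not have $\pR$.

If $\pPb$ fails, then by Corollary~\ref{TorsionCor} infinitely many roots of unity have bounded degree over $L$.  But $S(\chi)$ contains no place above $\overline{\mathfrak p}$, contrary to Lemma~\ref{TorsionLemma} {\bf (a)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AlgebraicThm} {\bf (d)}]
Here $k=\QQ(\zeta)$ and $p=11$.  The ring $\ZZ[\zeta]$ acts on $J$ through $(x,y)\mapsto(\zeta x,y)$, and the Rosati involution acts on it by complex conjugation.  The element $2+\zeta$ has norm $11$, and its four conjugates generate the four primes of $k$ above $11$.  Let $\mathfrak p=(2+\zeta^4)$, so that $\chi$ gives the action of $G_k$ on $J[\mathfrak p^\infty]$.

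Let $w$ be a prime of $k$ above $11$.  Then $J$ has good reduction at $w$, and $J[\mathfrak p^\infty]$ and $J[\overline{\mathfrak p}^\infty]$ extend to mutually dual $p$-divisible groups of height $1$.  So one of them is unramified at $w$ and the other is infinitely ramified.  Since $J$ is defined over $\QQ$, complex conjugation interchanges the two groups.  It follows that $\chi$ is infinitely ramified at exactly one of $w$ and $\overline w$.  Every nontrivial subgroup of $\Gal(k/\QQ)$ contains complex conjugation, so the stabilizer of $S(\chi)$ in $G_\QQ$ has index $4$.  The sets in Lemma~\ref{TorsionLemma} have stabilizers of index $1$ or $2$.  By Corollary~\ref{TorsionCor}, $L$ has $\pRb$.

To show that $\pSP$ fails, let $\Lcal$ be the square of a symmetric ample line bundle on $J$ over $k$, and consider the cone $V=\Spec\bigoplus_{n\geq0}H^0(J,\Lcal^n)$.  The complement of its vertex is a $\GG_m$-bundle over $J$.  Fix a $k$-rational point $e$ of this bundle above the origin.

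Let $b\in\ZZ[\zeta]$ be nonzero with $b\bar b=n\in\ZZ$.  The pullback by $b$ of a symmetric ample line bundle is symmetric and algebraically equivalent to its $n$-th power, so the two differ by a $2$-torsion class.  Hence $b^*\Lcal\cong\Lcal^n$.  We obtain a unique homogeneous map $\varphi_b:V\to V$ of degree $n$ which lifts $b$ and fixes $e$.  It is defined over $k$, and $\varphi_{bb'}=\varphi_b\circ\varphi_{b'}$ by uniqueness.

Set $a=(2+\zeta)(2+\zeta^2)$, so that $a\bar a=11$ and $a\notin\mathfrak p$.  Given $P\in J[\mathfrak p^r]$, let $T_P$ be the set of points $u\in V(\Qbar)$ above $P$ with $\varphi_{11^r}(u)=e$.  This set is a torsor under the $11^{2r}$-th roots of unity, and it is stable under $\Gal(\Qbar/L)$.  Choose $s\geq2r$ with $a^s\equiv1\pmod{\mathfrak p^r}$.  The map $\varphi_a^s$ commutes with $\varphi_{11^r}$ and fixes $e$, so it sends $T_P$ into itself.  It is homogeneous of degree $11^s$, so it is constant on $T_P$.  Its value on $T_P$ is therefore fixed both by $\varphi_a^s$ and by $\Gal(\Qbar/L)$.

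Thus $\varphi_a$ has a periodic point in $V(L)$ above every point of $J[\mathfrak p^\infty]$.  By Lemma~\ref{ConeLemma}, $L$ does not have $\pSP$.
\end{proof}

Any two of the six properties are separated by one of the four fields in Theorem~\ref{AlgebraicThm}, in view of $(\ref{Diagram})$.  This completes the proof of that theorem.  Together with Theorem~\ref{HorseshoeThm} and Proposition~\ref{SPimpliesPbar}, it also completes the proof of Theorem~\ref{MainThm}.

\begin{thebibliography}{99}

\bibitem{AZ} F. Amoroso and U. Zannier, {\em A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 29} (2000), 711--727.

\bibitem{BS} M. Baker and J. H. Silverman, {\em A lower bound for the canonical height on abelian varieties over abelian extensions}, Math. Res. Lett. {\bf 11} (2004), 377--396.

\bibitem{CW} S. Checcoli and M. Widmer, {\em On the Northcott property and other properties related to polynomial mappings}, Math. Proc. Cambridge Philos. Soc. {\bf 155} (2013), 1--12.

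\bibitem{DZ} R. Dvornicich and U. Zannier, {\em Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. {\bf 139} (2007), 527--554.

\bibitem{Fak} N. Fakhruddin, {\em Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. {\bf 18} (2003), 109--122.

\bibitem{FP} A. Ferraguti and C. Pagano, {\em $K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, preprint (2026), arXiv:2609.24938.

\bibitem{GHK} T. Gauthier, B. Hutz, and S. Kaschner, {\em Symmetrization of rational maps: arithmetic properties and families of Latt\`es maps of $\PP^k$}, Conform. Geom. Dyn. {\bf 27} (2023).

\bibitem{GNY} D. Ghioca, K. D. Nguyen, and H. Ye, {\em The dynamical Manin-Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. {\bf 21} (2019), 1571--1594.

\bibitem{HN} F. Halter-Koch and W. Narkiewicz, {\em Finiteness properties of polynomial mappings}, Math. Nachr. {\bf 159} (1992), 7--18.

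\bibitem{JSX} Z. Ji, J. Song, and J. Xie, {\em Exceptional maps and abelian points in backward orbits}, preprint (2026), arXiv:2609.24701.

\bibitem{Kub} K. K. Kubota, {\em Note on a conjecture of W. Narkiewicz}, J. Number Theory {\bf 4} (1972), 181--190.

\bibitem{Lang} S. Lang, {\em Division points on curves}, Ann. Mat. Pura Appl. (4) {\bf 70} (1965), 229--234.

\bibitem{Lia} P. Liardet, {\em Sur les transformations polynomiales et rationnelles}, S\'em. Th\'eorie des Nombres Bordeaux (1971/72), exp.~29.

\bibitem{Mil} J. Milnor, {\em On Latt\`es maps}, Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem{Nar62} W. Narkiewicz, {\em On polynomial transformations}, Acta Arith. {\bf 7} (1962), 241--249.

\bibitem{Nar95} W. Narkiewicz, {\em Polynomial mappings}, Lecture Notes in Math. 1600, Springer, Berlin, 1995.

\bibitem{Osa} H. Osada, {\em The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory {\bf 25} (1987), 230--238.

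\bibitem{Pak} F. Pakovich, {\em On semiconjugate rational functions}, Geom. Funct. Anal. {\bf 26} (2016), 1217--1243.

\bibitem{Pez} T. Pezda, {\em Cycles of polynomial mappings in several variables}, Manuscripta Math. {\bf 83} (1994), 279--289.

\bibitem{Pot} L. Pottmeyer, {\em Heights and totally $p$-adic numbers}, Acta Arith. {\bf 171} (2015), 277--291.

\bibitem{Sel} E. S. Selmer, {\em On the irreducibility of certain trinomials}, Math. Scand. {\bf 4} (1956), 287--302.

\bibitem{Ser} J.-P. Serre, {\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. {\bf 15} (1972), 259--331.

\bibitem{Yuan} X. Yuan, {\em Big line bundles over arithmetic varieties}, Invent. Math. {\bf 173} (2008), 603--649.

\end{thebibliography}

\end{document}
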